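\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem*{motto}{Motto}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\M}{\mathcal M_{g,n}}
\newcommand{\Mb}{\overline{\mathcal M}_{g,n}}
\newcommand{\Mt}{\mathcal M^{\mathrm{trop}}_{g,n}}
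\newcommand{\Jb}{\overline{\mathcal J}_{g,n,d}}
\newcommand{\Jt}{\mathcal J^{\mathrm{trop}}_{g,n,d}}
\newcommand{\Pt}{\operatorname{Pic}^{\mathrm{trop}}_{g,n,d}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\LogPic}{LogPic}
\DeclareMathOperator{\TroPic}{TroPic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Frac}{Frac}

\title{Tropicalization of the minimal models of the universal Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Melo, Molcho, Ulirsch and Viviani showed that the compactified universal Jacobians defined by stability conditions tropicalize to universal tropical Jacobians. We determine all the compactifications for which such a statement holds. A normal compactification of the universal Jacobian over $\Mb$ is toroidal, with skeleton the space of tropical curves with a divisor class, if and only if it is a relative log minimal model. Tropicalization is a bijection between these models and the subdivisions of the universal tropical Picard variety. We deduce that every relative minimal model of the universal Jacobian is modular. The results hold in every characteristic and without projectivity assumptions.
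\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p\ge0$, integers $g,n\ge0$ with $2g-2+n>0$, and $d\in\ZZ$. The \emph{universal Jacobian} $J\to\M$ is the $\Gm$-rigidification of the stack of line bundles of degree $d$ on smooth $n$-pointed curves of genus $g$. It is a torsor under an abelian scheme, which extends over $\Mb$ to the semi-abelian scheme $P$ of line bundles of multidegree zero.

The classical compactifications of $J$ come from the stack $\Jb$ of quasi-stable curves with a line bundle of degree $d$ that has degree one on each exceptional component. A stability condition $\phi$ selects an open substack $\Jb(\phi)$, whose rigidification is proper if $\phi$ is general \cite{Cap,KP}. The main theorem of Melo--Molcho--Ulirsch--Viviani \cite{MMUV} identifies the logarithmic and the non-Archimedean tropicalization of $\Jb(\phi)$ with a cone substack of the \emph{universal tropical Jacobian} $\Jt$, the stack of quasi-stable tropical curves with an admissible divisor. For general $\phi$, they also show that the fiber of this substack over a tropical curve $\Gamma$ is the torus $\Pic^d(\Gamma)$. The skeleton is then the space $\Pt$ of pairs $(\Gamma,[D])$, with $\Gamma$ a stable tropical curve and $[D]\in\Pic^d(\Gamma)$, and this space does not depend on $\phi$.

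The proof in \cite{MMUV} reads the boundary strata off the moduli problem. In this article we dispense with the moduli problem, and establish the following.

\begin{motto}
The compactifications of $J$ that tropicalize to $\Pt$ are exactly its log minimal models, and the tropicalization determines the compactification.
\end{motto}

By a \emph{compactification} of $J$ we mean a normal algebraic stack $Y$ with a proper representable morphism $\pi\colon Y\to\Mb$ such that $\pi^{-1}(\M)$ is dense and identified with $J$. We write $\partial Y$ for the reduced divisor $Y\setminus J$. We call $Y$
\begin{itemize}
\item \emph{log minimal} if $(Y,\partial Y)$ is log canonical and $K_Y+\partial Y$ is $\pi$-nef;
\item \emph{minimal} if $Y$ has canonical singularities and $K_Y$ is $\pi$-nef;
\item \emph{modular} if it is the good moduli space, relative to $\Mb$, of an open substack of $\Jb$.
\end{itemize}
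We do not assume that $Y$ is $\mathbb Q$-factorial, or that $\pi$ is projective or representable by schemes.

\subsection{Log minimal compactifications}
Give $k$ the trivial valuation. Specializing divisors from a curve to its skeleton defines a map $\spe\colon|J^{\mathrm{an}}|\to\Pt$. If $(Y,\partial Y)$ is toroidal, its monomial valuations form a skeleton $\Sk(Y)\subset|J^{\mathrm{an}}|$, which is a copy of the generalized cone complex of $Y$ \cite{ACP}. In the other direction, every \emph{subdivision} $\Sigma$ of the universal tropical Picard variety (Definition~\ref{D:sub}) gives a toroidal compactification $Y_\Sigma$ of $J$.

\begin{maintheorem}\label{T:A}
\noindent
\begin{enumerate}
\item For a compactification $Y$ of $J$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Y$ is log minimal;
\item $(Y,\partial Y)$ is toroidal and $\spe\colon\Sk(Y)\to\Pt$ is bijective;
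\item $Y\cong Y_\Sigma$ for some subdivision $\Sigma$.
\end{enumerate}
\item In this case $\Sigma$ is the tropicalization of $Y$, in the following senses.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a strict, smooth and surjective morphism from $Y$ to the Artin fan $\cA_\Sigma$ of $\Sigma$, and it induces an isomorphism of the associated Artin fans with faithful monodromy.
\item The generalized (extended) cone complex of $Y$ is that of $\Sigma$, and the analytic tropicalization map of $Y$ restricts to $\spe$ on $|J^{\mathrm{an}}|$.
\item Both maps lie over the tropicalization maps of $\Mb$. The fiber over $\Gamma$ of the topological realization of $\Sigma\to\Mt$ is $\Pic^d(\Gamma)$.
\end{enumerate}
\item The identity of $J$ extends to a morphism $Y_\Sigma\to Y_{\Sigma'}$ if and only if $\Sigma$ refines $\Sigma'$. In particular, $\Sigma$ is unique.
\end{enumerate}
\end{maintheorem}

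For the compactification defined by a general $\phi$, Theorem~\ref{T:A} gives back the description in \cite{MMUV}, and the earlier one of Abreu--Pacini \cite{AP} for $n=1$. For arbitrary $\phi$ it applies to the good moduli space, whose tropical counterpart was studied in \cite{AAPT}. The construction of $Y_\Sigma$ is due to Kajiwara--Kato--Nakayama \cite{KKN} and Molcho--Wise \cite{MW}, and parts (2) and (3) follow formally from it. Feusi--Molcho \cite{FM} study the birational classification of orbifold compactifications of Jacobians that are logarithmic by assumption. They use the N\'eron property of \cite{HMOP}, as we do in \S\ref{S:log}. The new content of Theorem~\ref{T:A} is part (1). There, condition (i) assumes neither a toroidal structure nor a group action, and condition (ii) shows that it cannot be weakened.

\subsection{Minimal compactifications}
The modular compactifications were classified by Fava--Pagani--Viviani \cite{FPV} in terms of combinatorial data called V-functions. Tropicalization shows that they can be recognized without reference to sheaves.

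\begin{maintheorem}\label{T:B}
For a compactification $Y$ of $J$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Y$ is minimal;
\item $\pi$ is flat with reduced geometric fibers, and the action of $P$ on $J$ extends to $Y$;
\item $Y\cong Y_\Sigma$, where every cone of $\Sigma$ is the image of a cone of $\Jt$;
\item $Y$ is modular.
\end{enumerate}
\end{maintheorem}

That modular compactifications have these properties is essentially known; see \cite{AP,HMPPS,FPV,Viv}. The converse, together with \cite{FPV}, gives the following.

\begin{maincorollary}\label{C:C}
The minimal compactifications of $J$ are exactly the compactified universal Jacobian spaces of \cite{FPV}. If $n=0$, then Caporaso's compactification is the only one.
\end{maincorollary}

A projective model can be recovered from a section ring, and Viviani \cite{Viv} uses this to decide which modular compactifications are projective. He shows that non-projective ones exist whenever $g,n>0$ and $2g+n\ge8$. The absence of a projectivity assumption above is therefore essential.

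\subsection{The method}
The negativity lemma shows that the boundary divisors of a log minimal $Y$ are monomial valuations of a local reference model, which we take from \cite{MMUV}. It follows that $P$ acts on $Y$. Over a one-dimensional base, results of this kind are due to Koll\'ar \cite{Kol}. The main step, in \S\ref{S:pure}, shows that such an action makes $Y$ toroidal. It combines the slice theorem of Alper--Hall--Rydh \cite{AHR} with a criterion that is valid in all characteristics, and whose complex counterpart is a theorem of Bergner \cite{Ber}. In positive characteristic we must also rule out stabilizers containing $\alpha_p$, to which the slice theorem does not apply.

\section{The universal tropical Picard variety}\label{S:trop}

In this section we introduce coordinates on $\Jt$ and on $\Pt$, and we single out the subdivisions that come from $\Jt$.

\subsection{Coordinates}
Let $G$ be a stable graph of type $(g,n)$ with edge set $E$. Fix an orientation and a divisor $D_0$ of degree $d$ on $G$. Write $(\epsilon_e)$ for the standard basis of $\ZZ^E$ and $H_1=H_1(G,\ZZ)\subset\ZZ^E$. The functional $e^*\colon\gamma\mapsto\gamma_e$ in $H^1(G,\ZZ)$ is zero if $e$ is a bridge, and primitive otherwise. Set
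\begin{gather*}
\wt C_G=\{(\ell,x)\in\RR_{\ge0}^E\times\RR^E:\ x_e=0\text{ whenever }\ell_e=0\},\\
\alpha(\ell,x)=\Big(\ell,\sum_e x_ee^*\Big),\qquad C_G=\alpha(\wt C_G)\subset\RR_{\ge0}^E\times H^1(G,\RR),
\end{gather*}
with the evident lattices. An element $\gamma\in H_1$ acts on $\wt C_G$ by $x_e\mapsto x_e+\gamma_e\ell_e$, and the action descends to $C_G$.

A point $(\ell,x)$ defines a tropical curve $\Gamma_\ell$ with edge lengths $\ell$, and a divisor on it. For $\ell_e>0$ write $x_e=a_e\ell_e+r_e$ with $a_e\in\ZZ$ and $0\le r_e<\ell_e$, and let $p_e\in e$ be the point at distance $r_e$ from the tail. The divisor is
\[
D_0+\sum_{\ell_e>0}\big(a_e(\mathrm{head}(e)-\mathrm{tail}(e))+p_e-\mathrm{tail}(e)\big).
\]
By the tropical Abel--Jacobi theorem, taking its class identifies the fiber of $C_G/H_1$ over $\ell$ with $\Pic^d(\Gamma_\ell)$.

Call $\{a\}$ and $[a,a+1]$, for $a\in\ZZ$, the \textbf{cells} of $\RR$. Given cells $Q_e$ for $e$ in a subset of $E$, the \textbf{cubical cone} in $\wt C_G$ is defined by $x_e\in\ell_eQ_e$ for these edges, and $\ell_e=0$ for the others. The cubical cones form a fan. Modulo $H_1$, they are the cones of the fiber of $\Jt\to\Mt$ over $\RR^E_{\ge0}$ described in \cite[\S6.1]{MMUV}, the edges with $Q_e$ an interval being those that carry an exceptional vertex.

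A morphism of stable graphs $G\to G'$ identifies $C_{G'}$ with the part of $C_G$ where the contracted edges have length zero. The identification is integral linear and unique up to $H_1$, and the same holds for $\wt C_{G'}$. The space $\Pt$ is the colimit of the $C_G/H_1$.

\begin{lemma}\label{L:finite}
\noindent
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\gamma\in H_1$ fixes $(\ell,z)\in C_G$, then $\gamma$ is supported on the edges with $\ell_e=0$.
\item Suppose that finitely many $H_1$-orbits of rational polyhedral cones in $C_G$ cover its rational points. Then every rational polyhedral cone $\tau\subset C_G$ is covered by finitely many cones from these orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), evaluate $\sum\gamma_e\ell_ee^*=0$ on $\gamma$.

For (ii), enlarge $\tau$ so that the points with all $\ell_e>0$ are dense in it. It suffices to show that, for a fixed cone $\sigma$, only finitely many $\gamma\sigma$ contain such a point of $\tau$. Checking on generators, we find $c$ such that $|z(\delta)|\le c\sum_{e\in\delta}\ell_e$ on $\sigma\cup\tau$ for all simple cycles $\delta$. At a point of $\gamma\sigma\cap\tau$ we get $|\sum_e\gamma_e\delta_e\ell_e|\le2c\sum_{e\in\delta}\ell_e$. Write $\gamma$ as a positive integral combination of simple cycles oriented like $\gamma$. If all $\ell_e>0$, the inequality bounds each coefficient by $2c$.
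\end{proof}

\subsection{Subdivisions}

\begin{definition}\label{D:sub}
A \textbf{subdivision of $C_G$} is an $H_1$-invariant rational fan with support $C_G$ and finitely many orbits of cones. A \textbf{subdivision} $\Sigma$ of the universal tropical Picard variety is a collection of subdivisions $\Sigma_G$ of the $C_G$ that is compatible with all morphisms of stable graphs. Its cones form a cone stack over $\Mt$ in the sense of \cite{CCUW}, again denoted by $\Sigma$. A ray of $C_G$ is \textbf{integral} if it is spanned by $(\epsilon_e,ae^*)$ for some $e\in E$ and $a\in\ZZ$.
\end{definition}

For fixed $e$, the group $H_1$ permutes the integral rays transitively. Hence a subdivision whose rays are all integral contains every integral ray.

\begin{lemma}\label{L:ref}
Every $C_G$ has a unimodular subdivision $\Sigma_G^0$ whose rays are integral.
\end{lemma}

\begin{proof}
Add a leg to $G$ and choose a general stability condition $\phi$ of type $(g,n+1)$ and degree $d$ \cite{KP}. By \cite[\S6.2]{MMUV}, the map $\alpha$ sends the union of the $\phi$-semistable cubical cones bijectively onto $C_G$, so their images form a subdivision. The subdivided edges of such a cone lie in the complement of a spanning tree. The corresponding $e^*$ are therefore part of a basis of $H^1(G,\ZZ)$, and the image is unimodular.
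\end{proof}

\begin{proposition}\label{P:cube}
Let $\Sigma$ be a subdivision whose rays are integral. Then there is a cone substack $\Delta\subset\Jt$, mapping to $\Sigma$ under $\alpha$, with the following property. For every $\sigma\in\Sigma_G$, the cones of $\Delta$ in $\wt C_G$ that map into $\sigma$ are the faces of one cubical cone $\wt\sigma$, and $\alpha(\wt\sigma)=\sigma$.
\end{proposition}

\begin{proof}
For each stable graph whose only edge is a bridge, choose a cell that is invariant under its automorphisms. This is a condition only if the two vertices can be exchanged. In that case take the multidegree $(\frac d2,\frac d2)$ or $(\frac{d-1}2,1,\frac{d-1}2)$, according to the parity of $d$. Contracting all other edges, we obtain a cell $Q_e$ for every bridge $e$ of every $G$.

Let $\sigma\in\Sigma_G$, and let $\sigma_e$ be the face of $\sigma$ on which all lengths other than $\ell_e$ vanish. Every ray of $\sigma$ lies in some $\sigma_e$, so $\sigma=\sum_e\sigma_e$. If $e$ is not a bridge and $\sigma_e\ne0$, then $\sigma_e$ is a cone of a fan in a half-plane whose rays are exactly the integral ones. So it is the image of the cone over a unique cell $Q_e$. Let $\wt\sigma$ be the cubical cone given by the cells $Q_e$ with $\sigma_e\neq0$. Then $\alpha(\wt\sigma)=\sigma$.

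Let $\Delta$ consist of all faces of all $\wt\sigma$. The construction commutes with $H_1$ and with morphisms of graphs. If a cone of $\Delta$ maps into $\sigma$, each of its rays maps to a ray of $\Sigma_G$ contained in $\sigma$, hence to a ray of $\sigma$. So each of its rays is a ray of $\wt\sigma$, and the cone is a face of $\wt\sigma$.
\end{proof}

\section{Toroidal compactifications of the universal Jacobian}\label{S:tor}

Here we recall the construction of $Y_\Sigma$ and compute its tropicalization. We then compare the boundary of an arbitrary compactification with that of $Y_\Sigma$. A pair is \emph{toroidal} if it is log smooth over $k$ for the divisorial logarithmic structure, which we always use. We write $V^\circ$ for the complement of the boundary of $V$.

\subsection{The compactifications $Y_\Sigma$}
A \textbf{chart} is an affine \'etale neighborhood $(S,s)$ of a closed point of $\Mb$, with dual graph $G$, on which the smoothing parameters $t_e$ of the nodes are defined, cut out $\partial S$, and have irreducible strata. We shrink charts freely. For a rational polyhedral cone $\sigma$, let $U_\sigma$ be its affine toric variety, with torus $T_\sigma$, and let $\cA_\sigma=[U_\sigma/T_\sigma]$. For $\sigma\subset C_G$, set
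\[
\cB_\sigma=S\times_{\cA_{\RR_{\geq0}^E}}\cA_\sigma .
\]
This stack is log \'etale over $S$ and smooth over $\cA_\sigma$. Its strata are irreducible and its stabilizers are diagonalizable. We use the following results, of which (i)--(iii) are due to Molcho--Wise \cite{MW} and (iv) to Holmes--Molcho--Orecchia--Poiret \cite[\S1.5]{HMOP}.

\begin{fact}\label{F:log}
\noindent
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a $P$-torsor $\LogPic^d\to\TroPic^d$ of sheaves on logarithmic schemes over $\Mb$, which restricts to $J\to\M$. Over a chart, a map $V\to\TroPic^d$ is given near a geometric point $v$ by an integral linear map from the cone dual to $\overline M_{V,v}$ to $C_G$. This linear map lifts the edge lengths and is unique up to $H_1$.
\item A line bundle of degree $d$ on a semistable model of a logarithmic curve defines a point of $\LogPic^d$, lying over the class of its multidegree. The sheaf $\LogPic^d$ satisfies the valuative criterion of properness.
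\item The pull-back $Y_\sigma\to\cB_\sigma$ of the torsor in \textup{(i)} is an algebraic space. A subdivision $\Sigma$ pulls back to a logarithmic modification $Y_\Sigma\to\LogPic^d$. It is proper and representable over $\Mb$, and the $Y_\sigma$ with $\sigma\in\Sigma_G$ form a strict \'etale cover of it over a chart. A subdivision of a single $C_G$ gives the same over a chart.
\item Let $V$ be toroidal, with a morphism to $\Mb$ that sends $V^\circ$ to $\M$. Then every lift $V^\circ\to J$ extends uniquely to $V\to\LogPic^d$.
\end{enumerate}
\end{fact}

\begin{proposition}\label{P:YSigma}
For every subdivision $\Sigma$, the stack $Y_\Sigma$ is a compactification of $J$ that satisfies conditions \textup{(i)} and \textup{(ii)} of Theorem~\ref{T:A}\textup{(1)}. Parts \textup{(2)} and \textup{(3)} of Theorem~\ref{T:A} hold for it.
\end{proposition}

\begin{proof}
Since $Y_\sigma$ is a $P$-torsor over $\cB_\sigma$, it is log smooth over $S$, and its sheaf of relative logarithmic differentials is the pull-back of $(\Lie P)^\vee$. Every nonzero point of $C_G$ has $\ell\ne0$, so the toroidal boundary is the preimage of $\partial S$. Thus $Y=Y_\Sigma$ is a toroidal compactification and $K_Y+\partial Y$ is pulled back from $\Mb$. In particular $Y$ is log minimal.

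The morphism from $\Mb$ to the Artin fan $\cA$ of $\Mt$ is strict, smooth and surjective \cite{CCUW}. Its geometric fibers are torus torsors over products of moduli stacks of smooth pointed curves, so they are connected. By construction, $Y$ is a $P$-torsor over $\Mb\times_\cA\cA_\Sigma$. Hence $Y\to\cA_\Sigma$ is also strict, smooth and surjective with connected geometric fibers. Such a morphism induces a bijection on the sections of any \'etale sheaf pulled back from the target. So $Y$ and $\cA_\Sigma$ admit the same strict morphisms to Artin fans with faithful monodromy, as these are \'etale and representable over the stack of logarithmic structures. By the universal property of \cite{ACMW}, this proves (a).

The generalized (extended) cone complex and the analytic tropicalization map are determined by the morphism to the Artin fan \cite{Uli}, so the complexes of $Y$ and $\Sigma$ agree. Represent a point of $|J^{\mathrm{an}}|$ by a curve with a divisor over an algebraically closed valued field, with valuation ring $R$. Its tropicalization is read from the composite $\Spec R\to Y\to\TroPic^d$. Choose a semistable model on which the divisor specializes to smooth points. By Fact~\ref{F:log}(ii), this composite is the class of the multidegree on that model, which is $\spe$. This proves (b), and shows that $\spe$ is bijective on $\Sk(Y)$. Assertion (c) follows from the construction and \S\ref{S:trop}.

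Finally, a morphism $Y_\Sigma\to Y_{\Sigma'}$ extending the identity is logarithmic, and it lies over $\LogPic^d$ by Fact~\ref{F:log}(iv). So it maps each cone of $\Sigma$ into a cone of $\Sigma'$. The converse is clear.
\end{proof}

\subsection{Essential divisors}
Fix a chart $S$, and let $X\to S$ be the model given by the subdivision $\Sigma_G^0$ of Lemma~\ref{L:ref}. It is smooth over $k$, and $\partial X$ is the divisor of $t=\prod_et_e$. Trivializations of $K_S+\partial S$ and $\det\Lie P$ give a volume form $\omega$ on $J_S$, unique up to a unit on $S$. It generates $K+\partial$ on every $Y_\sigma$. In particular $t\omega$ generates $K_X$.

Let $Y$ be a compactification, and suppose that $Z=\dv_Y(\omega)+\partial Y$ is $\mathbb Q$-Cartier on $Y_S$. Let $D$ be a prime divisor on a normal model of $J_S$, lying over $\partial S$. Its log discrepancies with respect to $(X,\partial X)$ and $(Y,\partial Y)$ satisfy
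\begin{equation}\label{E:ld}
0\le\ld_X(D)=1+\ord_D\omega=\ld_Y(D)+\ord_DZ .
\end{equation}

\begin{definition}
The divisor $D$ is \textbf{essential} if $\ord_D\omega=-1$.
\end{definition}

This notion does not depend on the chart. For a toroidal pair, the divisors of log discrepancy zero are the monomial ones: pass to a toroidal resolution and blow up the center repeatedly, noting that each center must be a stratum. So the essential divisors are the boundary divisors of the $Y_\rho$, for rational rays $\rho\subset C_G$. Any finite number of them lie on the model given by a suitable refinement of $\Sigma^0_G$.

\begin{proposition}\label{P:neg}
Let $Y$ be a compactification of $J$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $Y$ is log minimal, then all components of $\partial Y$ are essential.
\item The same holds if $Y$ is toroidal and $\spe$ is injective on $\Sk(Y)$.
\item If $Y$ is minimal, then every component of $\partial Y_S$ is a component of $\partial X$.
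\end{enumerate}
\end{proposition}

\begin{proof}
Choose a normal $W$ with birational morphisms $a\colon W\to Y_S$ and $b\colon W\to X$, with $b$ projective.

Part (i). The divisor $a^*Z$ is $b$-nef. By \eqref{E:ld}, the coefficient of $b_*(-a^*Z)$ along a component $D$ of $\partial X$ is $\ld_Y(D)\ge0$. The negativity lemma \cite[Lemma~3.39]{KM} gives $a^*Z\le0$. The coefficient of $Z$ along a component $D$ of $\partial Y$ is $\ld_X(D)\ge0$, so it vanishes.

Part (iii). Run the same argument with $Z=\dv_Y(t\omega)$ and ordinary discrepancies. It shows that every component of $\partial Y_S$ has discrepancy zero over $X$. As $X$ is smooth, it is not exceptional over $X$.

Part (ii). Now $Z$ is effective and Cartier. By \eqref{E:ld}, an essential divisor $D'$ has $\ld_Y(D')=0$, so the multiples of $\ord_{D'}$ lie in $\Sk(Y)$. Let $D$ be a component of $\partial Y$. Then $\ord_D\in\Sk(Y)$, and $\spe(\ord_D)$ is represented by a nonzero rational point of some $C_G$. This point is also the image of a multiple of $\ord_{D'}$, for an essential $D'$. By injectivity $D=D'$.
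\end{proof}

\section{A criterion for toroidal embeddings}\label{S:pure}

The results of this section do not involve curves. They show that being toroidal can be tested in codimension one, first in the presence of logarithmic coordinates and then in the presence of a semi-abelian group action.

\begin{proposition}\label{P:pure}
Let $V$ be a normal variety of dimension $N$, let $D\subset V$ be a reduced divisor, and let $x_1,\dots,x_N$ be units on $V\setminus D$. Assume that the $d\log x_j$ form a basis of $\Omega^1_V(\log D)$ outside a subset of codimension at least two. Then $(V,D)$ is toroidal.
\end{proposition}

Over $\mathbb C$ this follows from Bergner's theorem on closed logarithmic forms \cite{Ber}. We replace the flows of vector fields by the action of a formal torus.

\begin{proof}
Fix a closed point $v$. Passing to an \'etale neighborhood, we may assume that $V$ is affine and that the components $D_1,\dots,D_r$ of $D$ pass through $v$ and are unibranch there. They define height one primes $\fp_i$, with valuations $\nu_i$, in the normal domain $A=\wh\cO_{V,v}$. Let $\fm$ be its maximal ideal and let $M=\ZZ^N$. Define $\lambda_i\in M^\vee$ by $\lambda_i(m)=\nu_i(x^m)$, and put $\lambda=(\lambda_i)\colon M\to\ZZ^r$.

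\smallskip\noindent\textbf{The action.}
Since $x$ is generically \'etale, the rule $x_j\mapsto(1+u_j)x_j$ extends uniquely to a homomorphism $\tau\colon k(V)\to k(V)[[u_1,\dots,u_N]]$ that is the identity modulo $u$. It is an action of the formal torus $\wh{\mathbb G}_m^N$. It preserves the local rings of the prime divisors outside $D$, where $x$ is \'etale.

Consider $D_i$. After a monomial change of coordinates, $\lambda_i=(e,0,\dots,0)$. Taking residues shows that $e\neq0$ in $k$. So \'etale locally at the generic point of $D_i$ we have $x_1=\varpi^e$ for a uniformizer $\varpi$, and $\varpi,x_2,\dots,x_N$ are \'etale coordinates. Then $\tau(\varpi)=(1+u_1)^{1/e}\varpi$, so $\tau$ preserves the local ring of $D_i$ and its maximal ideal. By normality $\tau$ preserves $\cO(V)$. Its coefficients are differential operators, so it extends continuously to $A$.

Let $\tau_i\colon A\to A[[u]]$ be the restriction of $\tau$ along the cocharacter $\lambda_i$. In the coordinates above, it fixes $x_2,\dots,x_N$ and multiplies $\varpi$ by $1+u$. Therefore the symbolic powers of $\fp_i$ satisfy
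\begin{equation}\label{E:weight}
\tau_i(f)\equiv(1+u)^af\pmod{\fp_i^{(a+1)}[[u]]}\qquad\text{for }f\in\fp_i^{(a)}.
\end{equation}

\smallskip\noindent\textbf{The grading.}
By \eqref{E:weight} with $a=0$, the action $\tau_i$ preserves $\fm$, so it acts on each $A/\fm^j$. The $\fp_i^{(a)}$ have zero intersection, so by Chevalley's lemma they induce a finite filtration of $A/\fm^j$. The characters $(1+u)^a$ of its graded pieces are pairwise distinct, so $A/\fm^j$ is the direct sum of the corresponding eigenspaces. The $\tau_i$ commute. In the limit we obtain a multiplicative decomposition
\[
A=\prod_{a\in\NN^r}A_a,\qquad A_a=\{f:\tau_i(f)=(1+u)^{a_i}f\text{ for all }i\},
\]
in which each $A_a$ is stable under $\tau$. By \eqref{E:weight}, a nonzero $f\in A_a$ has $\nu_i(f)=a_i$.

Let $Q=\{a:A_a\ne0\}$. A relation $\sum c_i\lambda_i=0$ forces $\sum c_ia_i=0$ on $Q$, so $Q\subset\lambda(M_{\mathbb Q})$. Also $x^m\in A_{\lambda(m)}$ whenever $\lambda(m)\ge0$. Thus $Q$ spans the cone $\lambda(M_\RR)\cap\RR_{\ge0}^r$. A nonzero homogeneous element of the stable ideal $\bigcap\fp_i$ gives $a\in Q$ with all $a_i>0$. So this cone has dimension $N-c$, where $c$ is the rank of $\ker\lambda$.

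\smallskip\noindent\textbf{The ring $A_0$.}
For each face $\kappa$ of this cone, $\prod_{a\notin\kappa}A_a$ is a prime ideal, because the quotient is a subring of $A$. A complete flag of faces shows that the complete local domain $A_0$ has dimension at most $c$. We may assume that $x_1,\dots,x_c$ correspond to a basis of $\ker\lambda$, so that they are units in $A_0$. Reducing $\tau$ modulo $\fm$ and $u_{c+1},\dots,u_N$ gives a surjection $A_0\to k[[u_1,\dots,u_c]]$. For dimension reasons it is an isomorphism. So $A_0$ is regular of dimension $c$. Moreover, every proper $\tau$-stable ideal of $A_0$ lies in the kernel of this map, and is zero.

\smallskip\noindent\textbf{The modules $A_a$.}
Let $0\neq f\in A_a$, and choose $b\ge1$ and $m\in M$ with $ba=\lambda(m)$. For $f'\in A_a$, the element $f'f^{b-1}/x^m$ has no poles and has weight zero, so it lies in $A_0$. In particular $f'/f\in\Frac A_0$. By normality,
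\[
A_a=\{hf:\ h\in\Frac A_0,\ h^b\cdot f^b/x^m\in A_0\}.
\]
As $A_0$ is factorial, $A_a=A_0f_a$ for some $f_a$. The ideal of $A_0$ generated by $f_a^b/x^m$ is $\tau$-stable and nonzero, hence trivial. So $f_a$ has divisor $\sum a_iD_i$. Conversely, if $\sum a_iD_i$ is effective and Cartier at $v$, then its ideal has a homogeneous generator, so $a\in Q$.

Thus $Q$ is the monoid of effective Cartier divisors at $v$ supported on $D$. It is fine and saturated. Choose local equations that define a homomorphism $Q\to\cO_{V,v}$. The quotient of $A$ by the ideal generated by $Q\setminus\{0\}$ is $A_0$, which is regular of dimension $N-\operatorname{rk}Q$. This is Kato's condition of logarithmic regularity \cite{Kat}. Since $k$ is perfect, $(V,D)$ is toroidal near $v$.
\end{proof}

For the next statement, let $S$ be a smooth affine variety with a simple normal crossing divisor $\partial S$. Let $t_1,\dots,t_m$ be functions whose product $t$ defines $\partial S$, such that the $d\log t_j$ form a basis of $\Omega^1_S(\log\partial S)$. The boundary of a space over $S$ is the reduced zero locus of $t$.

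\begin{theorem}\label{T:equiv}
Let $P\to S$ be a semi-abelian scheme acting on a normal separated algebraic space $Y$ of finite type over $S$. Assume that $Y^\circ$ is dense and is a $P$-torsor over $S^\circ$, and that at the generic point of each component of $\partial Y$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the $d\log t_j$ are linearly independent in the fiber of $\Omega^1_Y(\log\partial Y)$;
\item the stabilizer is of multiplicative type.
\end{enumerate}
Then $(Y,\partial Y)$ is toroidal.
\end{theorem}

\begin{proof}
Let $y\in Y(k)$ lie over $s$, with stabilizer $I\subset P_s$. Condition (b) is used only in Step~3. We will repeatedly use that (a) descends: if a boundary divisor dominates another one under a dominant morphism of normal $S$-spaces, then (a) for the first implies (a) for the second, by pulling back a linear relation.

\smallskip\noindent\textbf{Step 1: $I$ is affine.}
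Otherwise, the kernel of the representation of $I$ on the Zariski tangent space of $Y_s$ at $y$ has positive dimension. It then contains a point of prime order $l\ne p$, which lifts to a section of order $l$ of $P$ over $\wh\cO_{S,s}$. Translation by this section acts on $\wh\cO_{Y,y}$, and is trivial on $\wh\cO_{S,s}$ and on the relative cotangent space. So it is unipotent on $\fm_y/\fm_y^2$. Having order prime to $p$, it is trivial on $\wh\cO_{Y,y}$. This is absurd, since $P$ acts freely on $Y^\circ$. The argument applies after any extension of $k$, so all stabilizers of $[Y/P]$ are affine.

\smallskip\noindent\textbf{Step 2: if $I^0$ is diagonalizable, then $Y$ is toroidal at $y$.}
The stack $[Y/P]$ has affine stabilizers and separated diagonal, and $I/I^0$ is \'etale. By the slice theorem \cite{AHR}, it has a representable \'etale neighborhood of $y$ which is the quotient of an affine scheme by $I^0$. Inducing from $I^0$ to a torus $K$ containing it, we write this neighborhood as $[V/K]$, with $V=\Spec A$. The spaces $V$ and $Y$ have a common smooth cover near $y$. So $V$ is normal and satisfies (a), and it suffices to show that $V$ is toroidal near a point $w$ over $y$. We may take $V$ connected.

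Let $V_0=\Spec A^K$, a normal variety. The stack $[V^\circ/K]$ is representable and \'etale over $S^\circ$. Hence $K$ acts freely on the affine scheme $V^\circ$, so $V^\circ\to V_0^\circ$ is a torsor and $V_0^\circ\to S^\circ$ is \'etale. Every boundary divisor of $V_0$ is dominated by a boundary divisor of $V$: localize at its generic point and take a minimal prime over a uniformizer. So $V_0$ satisfies (a). By Proposition~\ref{P:pure}, applied to the $t_j$, it is toroidal.

The local class groups of a toroidal embedding are generated by the boundary divisors \cite[\S12.6]{GR}. After replacing $V_0$ by an \'etale neighborhood of the image of $w$, the torsor $V^\circ\to V_0^\circ$ is therefore trivial. We get units $x_1,\dots,x_c$ on $V^\circ$ whose weights form a basis of the character group of $K$. The Lie algebra of $K$ acts by logarithmic vector fields that annihilate the $d\log t_j$ and are dual to the $d\log x_i$. Together with (a), this shows that all these forms are a basis of $\Omega^1_V(\log\partial V)$ in codimension one. So $V$ is toroidal by Proposition~\ref{P:pure}.

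\smallskip\noindent\textbf{Step 3: $I^0$ is diagonalizable.}
By Step~1, $T=I^0_{\mathrm{red}}$ is a torus, and we are done if $p=0$. Let $p>0$. We must show that $I$ contains no copy of $\alpha_p$.

\emph{A quotient to which Step 2 applies.} Let $\wh P$ and $\wh Y$ be the completions of $P$ at the origin of $P_s$ and of $Y$ at $y$. The connected $p$-divisible group $\wh P$ over $\wh\cO_{S,s}$ contains a unique lift $\wh T$ of the formal group of $T$. The quotient $B=\wh P/\wh T$ is a formal Lie group whose relative dimension $c$ is the dimension of the orbit $P_s/I$. The group $\wh T$ is a union of finite diagonalizable groups, and it acts trivially on this orbit. So there are $\wh T$-invariant functions $f_1,\dots,f_c$ on $\wh Y$ that restrict to coordinates on the orbit at $y$. Writing the action additively, put
\[
Z=\{(b,z)\in B\times_S\wh Y:\ f_i(z-b)=0\text{ for }1\le i\le c\}.
\]
The fiber of $Z$ over $y$ is the finite group scheme $I^0/T$. Its order $q$ is a power of $p$, and we may assume that $q>1$. The $f_i$ form a regular sequence on $B_s$, so $Z\to\wh Y$ is finite and free of rank $q$. The trace \cite[\S1]{TO} of the point $Z\to B$ is a morphism $\beta\colon\wh Y\to B$, which sums the points of each fiber of $Z$. Translating $z$ translates that fiber, so
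\begin{equation}\label{E:trace}
\beta(z+h)=\beta(z)+q\bar h\qquad\text{for }h\in\wh P\text{ with image }\bar h\in B.
\end{equation}

After passing to an \'etale neighborhood of $s$, the group $\wh P[q]$ comes from a finite flat subgroup $F\subset P$. The group $P'=P/F$ acts on the normal space $Y'=Y/F$, and $Y'$ satisfies all our hypotheses except possibly (b). Let $y'$ be the image of $y$. By \eqref{E:trace}, $\beta$ descends to the completion of $Y'$ at $y'$. There it is equivariant for the projection $\wh{P'}\cong\wh P\to B$, the isomorphism being induced by multiplication by $q$. So the formal stabilizer of $y'$ lies in $\wh T$, and contains no $\alpha_p$. By Steps 1 and 2, $Y'$ is toroidal at $y'$.

\emph{Return to $Y$.} From now on we use only the action of $F$. Replace $Y'$ by an affine \'etale neighborhood of $y'$ with a strict smooth morphism to a toric variety $U_\sigma$, sending $y'$ to its fixed point, and replace $Y$ by its pull-back. By (b), the proper morphism $[Y/F]\to Y'$ is tame over the generic points of $\partial Y'$. By the valuative criterion for tame stacks \cite{BV}, the tautological section over $Y'^\circ$ extends in codimension one to the stack of $e$-th roots along $\partial Y'$, for a sufficiently divisible $e$.

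Let $[\mathbb A^r/K]\to U_\sigma$ be the Cox stack defined by $e$ times the primitive generators of the $r$ rays of $\sigma$. Here $K$ is diagonalizable. The stack $\cU=[\mathbb A^r/K]\times_{U_\sigma}Y'$ is smooth, has good moduli space $Y'$, and agrees with the above root stack in codimension one. So, outside a subset of codimension two in $\cU$, we have an $F$-torsor with an equivariant map to $Y$. By purity for torsors under finite flat group schemes on regular schemes \cite{MB}, it extends to a torsor $\wt\cU\to\cU$. The map to $Y$ also extends, since $Y$ is affine and $\wt\cU$ is Cohen--Macaulay. The good moduli space of $\wt\cU$ is integral, and finite and birational over the normal scheme $Y$. So it equals $Y$.

On the closed point $BK\subset\cU$ over $y'$, the torsor is given by a homomorphism $\chi\colon K\to F_s$. Thus $[F_s/K]$ is a closed substack of $\wt\cU$, and its good moduli space $F_s/\chi(K)$ embeds equivariantly in $Y$ as the orbit of $y$. Hence $I\cap F_s=\chi(K)$ is diagonalizable. Every copy of $\alpha_p$ in $P_s$ lies in $F_s$, so $I$ contains none.
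\end{proof}

\section{Tropicalization of log minimal compactifications}\label{S:log}

We return to the universal Jacobian and prove Theorem~\ref{T:A}. Throughout this section, $Y$ is a compactification of $J$ such that all components of $\partial Y$ are essential. No assumption is made on its singularities beyond normality.

\begin{proposition}\label{P:action}
The action of $P$ on $J$ extends to $Y$, and $(Y,\partial Y)$ is toroidal.
\end{proposition}

\begin{proof}
We work over a chart $S$, which we omit from the notation. Choose a refinement of $\Sigma_G^0$ whose model $X'$ contains all components of $\partial Y$. There is an open subspace $U\subset Y$, containing $J$ and with complement of codimension at least two, that is also open in $X'$.

Let $u=(u_1,\dots,u_g)$ be coordinates on $P$ along the zero section. The group $P$ acts on $X'$, so the infinitesimal neighborhoods of the zero section act on $U$, and on every scheme \'etale over $U$. If $V\to Y$ is affine and \'etale, then $\cO(V)=\cO(V\times_YU)$ by normality. In the limit we obtain a homomorphism $\cO(V)\to\cO(V)[[u]]$, and hence a morphism
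\[
\psi\colon\wh V:=\Spec\cO(V)[[u]]\longrightarrow Y.
\]
On $\Spec\cO(V^\circ)[[u]]$, it agrees with the action on $J$ modulo every power of $(u)$. So it agrees with that action, as $J$ is separated.

Let $\Theta\subset P\times_SY\times_SY$ be the closure of the graph of the action on $J$. Since $\cO(V)[[u]]\to\cO(V^\circ)[[u]]$ is injective, $\psi$ gives a section of the proper birational morphism $\Theta\to P\times_SY$ after the flat base change $\wh V\to P\times_SY$. This section is a closed immersion with schematically dense image, hence an isomorphism. So the rational action is regular near $\{0\}\times_SY$. As $Y$ is proper, it is regular on $W\times_SY$ for an open neighborhood $W\subset P$ of the zero section. The fibers of $P$ are connected, so addition $W\times_SW\to P$ is smooth and surjective. The action becomes regular after this base change, so it is regular.

Conditions (a) and (b) of Theorem~\ref{T:equiv} can be checked on $X'$. They hold there because $X'$ is log smooth over $S$ and the $\cB_\sigma$ have diagonalizable stabilizers. Hence $Y$ is toroidal.
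\end{proof}

\begin{theorem}\label{T:ess}
There is a subdivision $\Sigma$ such that $Y\cong Y_\Sigma$.
\end{theorem}

\begin{proof}
By Proposition~\ref{P:action} and Fact~\ref{F:log}(iv), the identity of $J$ extends to $f\colon Y\to\LogPic^d$. Fix a chart $(S,s)$.

\smallskip\noindent\textbf{The cones.}
Let $y\in Y_s$ be a closed point, and let $\sigma_y$ be the cone dual to $\overline M_{Y,y}$. On an \'etale neighborhood $V$ of $y$, the map to $\TroPic^d$ is given by a linear map $\iota\colon\sigma_y\to C_G$. So $f$ lifts to $f_V\colon V\to Y_\sigma$, where $\sigma=\iota(\sigma_y)$, and $y$ maps to the closed stratum. The form $\omega$ generates $K+\partial$ on $Y_\sigma$, and also on $V$, because the components of $\partial V$ are essential. Hence $f_V$ is log \'etale. In particular $\iota$ is injective, so $f_V$ is Kummer \'etale after shrinking $V$. It is therefore open and quasi-finite, and its image contains the generic point of every stratum of $Y_\sigma$.

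After shrinking $S$, finitely many such $V$ cover $Y_S$. Let $\Sigma_s$ be the set of $H_1$-translates of the faces of the corresponding cones $\sigma$.

\smallskip\noindent\textbf{$\Sigma_s$ is a subdivision of $C_G$.}
Let $v\in C_G$ be a nonzero rational point, spanning a ray $\rho$. Let $R$ be the local ring of $Y_\rho$ at the generic point of its boundary. We allow extensions of this discrete valuation ring. By properness, the tautological point $\Spec\Frac R\to J$ extends to $\Spec R\to Y$, and this extension lifts to one of the $V$. The two resulting $R$-points of $\LogPic^d$ agree, so a translate of $v$ lies in the cone $\sigma$ of $V$. By Lemma~\ref{L:finite}(ii), the cones of $\Sigma_s$ cover $C_G$.

Suppose now that $v$ lies in the relative interior of two cones $\tau,\tau'\in\Sigma_s$. They are faces of cones $\sigma,\sigma'$ attached to neighborhoods $V,V'$, for suitable choices of $\iota$. The map $\Spec R\to Y_\rho\to Y_\sigma$ sends the closed point to the generic point of the stratum of $\tau$. So it lifts to $V$, after extending $R$. Likewise $\Spec R\to Y_{\sigma'}$ lifts to $V'$. The two resulting maps $\Spec R\to Y$ agree on the generic point, and hence are equal.

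The cone of $Y$ at the image of the closed point thus has two embeddings in $C_G$, with images $\tau$ and $\tau'$. Both send the valuation of $R$ to the same multiple of $v$. They differ by an element of $H_1$, which must fix $v$. By Lemma~\ref{L:finite}(i) this element acts trivially on $\tau$, so $\tau=\tau'$. Therefore distinct cones of $\Sigma_s$ have disjoint relative interiors, and $\Sigma_s$ is a fan.

\smallskip\noindent\textbf{Globalization.}
The cones of $\Sigma_s$ are exactly the images in $C_G$ of the cones of $Y$ at the points of $Y_S$. Let $s'\in S$ be a closed point with dual graph $G'$. Then $\Sigma_{s'}$ is a subfan of $\Sigma_s$ with support $C_{G'}$, so it is the restriction of $\Sigma_s$. The stack of stable curves whose dual graph is identified with $G$ is connected. Hence $\Sigma_s$ depends only on $G$, and these fans are compatible with automorphisms and contractions. They form a subdivision $\Sigma$.

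The map $f$ factors through $Y\to Y_\Sigma$, which is locally given by the $f_V$. This morphism is proper, birational and quasi-finite, and $Y_\Sigma$ is normal. So it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
By Proposition~\ref{P:neg}, each of (i) and (ii) implies that the components of $\partial Y$ are essential. Theorem~\ref{T:ess} then gives (iii). The remaining assertions are Proposition~\ref{P:YSigma}.
\end{proof}

\section{Minimal compactifications and an example}

To prove Theorem~\ref{T:B}, we first place the stack $\Jb$ over the logarithmic Picard group. Let $\mathcal T$ be its $\Gm$-rigidification. Write $\cA'\to\cA$ for the morphism of Artin fans given by $\Jt\to\Mt$.

\begin{lemma}\label{L:cart}
There is an isomorphism $\mathcal T\cong\LogPic^d\times_{\TroPic^d}(\Mb\times_\cA\cA')$, where the second factor maps to $\TroPic^d$ by $\alpha$.
\end{lemma}

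\begin{proof}
A point of $\Mb\times_\cA\cA'$ is a quasi-stable logarithmic curve with an admissible multidegree. The line bundles of this multidegree, modulo those from the base, form a $P$-torsor. By Fact~\ref{F:log}(ii), this torsor maps equivariantly to the pull-back of $\LogPic^d\to\TroPic^d$. A morphism of torsors is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}]
We use the following intermediate condition.
\begin{itemize}
\item[$(*)$] Over every chart, each component of $\partial Y$ is the boundary divisor of $Y_\rho$ for an integral ray $\rho$.
\end{itemize}
Equivalently, each component of $\partial Y_S$ is a component of $\partial X$.

(i)$\Rightarrow(*)$ is Proposition~\ref{P:neg}(iii).

(ii)$\Rightarrow(*)$. A component $D$ of $\partial Y_S$ dominates a divisor $\{t_e=0\}$, and $\pi$ is smooth at its generic point. The smooth locus of $\pi$ is $P$-stable, and it maps equivariantly to $\LogPic^d$ by Fact~\ref{F:log}(iv). The generic point of $D$ gives a lattice point of $C_G$ with $\ell=\epsilon_e$. This point spans an integral ray $\rho$, so near the generic point of $D$ the map lifts to $Y_\rho$. The boundary of $Y_\rho$ is a $P$-torsor over the stratum of $e$ in $S$. By equivariance $D$ dominates it, so the two divisors define the same valuation.

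(iv)$\Rightarrow(*)$. Let $Y$ be the relative good moduli space of $\cU\subset\Jb$. As in Step~2 of Theorem~\ref{T:equiv}, each component of $\partial Y$ is dominated by a boundary divisor of $\cU$. The latter corresponds to a ray of $\Jt$. By Lemma~\ref{L:cart}, it defines the valuation of an integral ray.

$(*)\Rightarrow$(iii). The components of $\partial Y$ are essential, so $Y\cong Y_\Sigma$ by Theorem~\ref{T:ess}. The rays of $\Sigma$ are integral by $(*)$, and Proposition~\ref{P:cube} applies.

(iii)$\Rightarrow$(iv). The rays of $\Sigma$ are images of rays of cubical cones, so they are integral. Let $\Delta$ be as in Proposition~\ref{P:cube}, and let $\cU\subset\Jb$ be the open preimage of $\cA_\Delta\subset\cA'$. By Lemma~\ref{L:cart}, the rigidification of $\cU$ is $Y_\Sigma\times_{\cA_\Sigma}\cA_\Delta$. By Proposition~\ref{P:cube} and Lemma~\ref{L:finite}(i), the morphism $\cA_\Delta\to\cA_\Sigma$ is \'etale locally $\cA_{\wt\sigma}\to\cA_\sigma$. Its pull-back to $U_\sigma$ is
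\[
[(U_{\wt\sigma}\times T_\sigma)/T_{\wt\sigma}]\longrightarrow U_\sigma .
\]
The invariant functions on the source are spanned by the characters of $T_\sigma$ that are nonnegative on $\alpha(\wt\sigma)=\sigma$. So this map is a good moduli space. By base change, $Y_\Sigma$ is the relative good moduli space of $\cU$.

(iii)$\Rightarrow$(ii). The stack $\cU$ just constructed is flat over $\Mb$ with reduced geometric fibers, since smooth-locally it is given by equations $t_e=t'_et''_e$. Good moduli spaces commute with base change and inherit flatness and reducedness \cite[\S4]{Alp}. The group $P$ acts on $Y_\Sigma$ by construction.

(iii)$\Rightarrow$(i). As the rays are integral, $\partial Y$ is the divisor of $t$ over each chart. So $K_Y$ is generated by $t\omega$, and it is Cartier and relatively trivial. A divisor $D$ centered in $\partial Y$ has discrepancy $\ld_Y(D)-1+\ord_Dt\ge0$, and $J$ is smooth. So $Y$ has canonical singularities.
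\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:C}]
The stack $\Jb$ is isomorphic to the stack of rank one torsion-free sheaves of degree $d$ on stable curves; see \cite[\S3]{MMUV}. The modular compactifications are therefore the compactified universal Jacobian spaces of \cite{FPV}. For $n=0$, it is shown there that the only such space is Caporaso's. Now apply Theorem~\ref{T:B}.
\end{proof}

\begin{remark}
The conditions on singularities cannot be dropped from the definitions of minimal and log minimal, and the group action cannot be dropped from Theorem~\ref{T:B}(ii). Take $(g,n,d)=(1,1,0)$, so that the universal stable curve compactifies $J$. Blow up the marked point of the nodal fiber, and contract the strict transform of that fiber. The result $Y$ is a Weierstrass model with a cuspidal fiber. It is normal and flat with reduced fibers, and both $K_Y$ and $K_Y+\partial Y$ are relatively trivial. But the contracted curve has arithmetic genus one, so $Y$ has a non-rational singularity and is not toroidal.
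\end{remark}

\begin{thebibliography}{HMPPS}

\bibitem[ACP]{ACP} D.~Abramovich, L.~Caporaso and S.~Payne, \emph{The tropicalization of the moduli space of curves}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{48} (2015).

\bibitem[ACMW]{ACMW} D.~Abramovich, Q.~Chen, S.~Marcus and J.~Wise, \emph{Boundedness of the space of stable logarithmic maps}, J. Eur. Math. Soc. \textbf{19} (2017).

\bibitem[AAPT]{AAPT} A.~Abreu, S.~Andria, M.~Pacini and D.~Taboada, \emph{A universal tropical Jacobian over $M_g^{\mathrm{trop}}$}, arXiv:1912.08675.

\bibitem[AP]{AP} A.~Abreu and M.~Pacini, \emph{The universal tropical Jacobian and the skeleton of the Esteves' universal Jacobian}, Proc. Lond. Math. Soc. \textbf{120} (2020).

\bibitem[Alp]{Alp} J.~Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013).

\bibitem[AHR]{AHR} J.~Alper, J.~Hall and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. \textbf{191} (2020).

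\bibitem[Ber]{Ber} H.~Bergner, \emph{On the Lipman--Zariski conjecture for logarithmic vector fields on log canonical pairs}, arXiv:1712.04052.

\bibitem[BV]{BV} G.~Bresciani and A.~Vistoli, \emph{An arithmetic valuative criterion for proper maps of tame algebraic stacks}, Manuscripta Math. \textbf{173} (2024).

\bibitem[Cap]{Cap} L.~Caporaso, \emph{A compactification of the universal Picard variety over the moduli space of stable curves}, J. Amer. Math. Soc. \textbf{7} (1994).

\bibitem[CCUW]{CCUW} R.~Cavalieri, M.~Chan, M.~Ulirsch and J.~Wise, \emph{A moduli stack of tropical curves}, Forum Math. Sigma \textbf{8} (2020).

\bibitem[FPV]{FPV} M.~Fava, N.~Pagani and F.~Viviani, \emph{A complete classification of modular compactifications of the universal Jacobian}, arXiv:2603.05455.

\bibitem[FM]{FM} J.~Feusi and S.~Molcho, \emph{Birational classification of orbifold compactified Jacobians}, arXiv:2605.03835.

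\bibitem[GR]{GR} O.~Gabber and L.~Ramero, \emph{Foundations for almost ring theory}, arXiv:math/0409584.

\bibitem[HMOP]{HMOP} D.~Holmes, S.~Molcho, G.~Orecchia and T.~Poiret, \emph{Models of Jacobians of curves}, J. Reine Angew. Math. \textbf{801} (2023).

\bibitem[HMPPS]{HMPPS} D.~Holmes, S.~Molcho, R.~Pandharipande, A.~Pixton and J.~Schmitt, \emph{Logarithmic double ramification cycles}, Invent. Math. \textbf{240} (2025).

\bibitem[KKN]{KKN} T.~Kajiwara, K.~Kato and C.~Nakayama, \emph{Logarithmic abelian varieties}, Nagoya Math. J. \textbf{189} (2008).

\bibitem[KP]{KP} J.~L.~Kass and N.~Pagani, \emph{The stability space of compactified universal Jacobians}, Trans. Amer. Math. Soc. \textbf{372} (2019).

\bibitem[Kat]{Kat} K.~Kato, \emph{Toric singularities}, Amer. J. Math. \textbf{116} (1994).

\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{N\'eron models, minimal models, and birational group actions}, arXiv:2502.13800.

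\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[MMUV]{MMUV} M.~Melo, S.~Molcho, M.~Ulirsch and F.~Viviani, \emph{Tropicalization of the universal Jacobian}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022), Art.~15.

\bibitem[MW]{MW} S.~Molcho and J.~Wise, \emph{The logarithmic Picard group and its tropicalization}, Compos. Math. \textbf{158} (2022).

\bibitem[MB]{MB} L.~Moret-Bailly, \emph{Un th\'eor\`eme de puret\'e pour les familles de courbes lisses}, C. R. Acad. Sci. Paris S\'er. I \textbf{300} (1985). See also A.~Marrama, \emph{A purity theorem for torsors}, ALGANT master thesis, 2016.

\bibitem[TO]{TO} J.~Tate and F.~Oort, \emph{Group schemes of prime order}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{3} (1970).

\bibitem[Uli]{Uli} M.~Ulirsch, \emph{Non-Archimedean geometry of Artin fans}, Adv. Math. \textbf{345} (2019).

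\bibitem[Viv]{Viv} F.~Viviani, \emph{On the projectivity of compactified universal Jacobians}, arXiv:2608.21994.

\end{thebibliography}

\end{document}
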